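# Counting sparse graphs with arbitrary degrees, and the price of hard constraints in scale-free networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $d$ be a degree sequence with sum $M$ and maximum $\Delta$, and let $J$ be the sum of its $\Delta$ largest entries. We find the asymptotic number of simple graphs with degree sequence $d$ under the sole hypothesis $J=o(M)$. It is $\sqrt2\,e^{1/4}$ times the Bethe (belief propagation) approximation, with relative error $O(J/M)$. This enumerates scale-free graphs for every exponent $\tau>2$; the best previous result required $\tau>1+\sqrt3$. We deduce the asymptotic likelihood ratio between the uniform random graph with given degrees and the maximum-entropy hidden-variable model. Up to the factor $\sqrt2\,e^{1/4}$, the degree constraints behave as independent events when $\tau>5/2$, and this fails below $5/2$.

## 1. Introduction

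There are two standard null models for a network with degrees $d=(d_1,\dots,d_n)$. The *hard* model is the uniform simple graph with these degrees. The *soft*, or hidden-variable, model has independent edges and matches the degrees in expectation. Van der Hofstad, Janssen, van Leeuwaarden and Stegehuis [9] computed clustering in soft scale-free models with exponent $2<\tau<3$, and asked how results transfer from soft to hard constraints. The leading order of clustering in the hard model was later found in [5].

The hard model is the maximum-entropy soft model conditioned on having degrees $d$. Finding the probability of that event is equivalent to finding the number $g(d)$ of graphs with degree sequence $d$. For most of the range $2<\tau<3$, no asymptotic formula for $g(d)$ has been known.

### Previous results

Write $M=\sum_i d_i$ and $\Delta=\max_i d_i$, and let $J$ be the sum of the $\Delta$ largest degrees. Asymptotic formulae for $g(d)$ are known in the following cases.

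* **Small degrees.** Bounded $\Delta$ (Bender and Canfield [2]), slowly growing $\Delta$ (Bollobás [3]), $\Delta=o(M^{1/4})$ (McKay [13]) and $\Delta=o(M^{1/3})$ (McKay and Wormald [15]). Burstein and Rubin [4] gave a recursive scheme for digraphs with $\Delta=O(M^{1/2-c})$, $c>0$ fixed, and described an extension to graphs.
* **Comparable degrees.** Nearly regular sequences (McKay and Wormald [14], Liebenau and Wormald [12]) and a wide class of dense sequences (Barvinok and Hartigan [1]). Isaev and McKay [10] allow sparse sequences whose degrees are within a constant factor of one another and at least a power of $n$.
* **Heavy tails.** Janson [11] treated $\sum d_i^2=O(M)$. Gao and Wormald [7] reached power laws with $\tau>1+\sqrt3\approx2.732$, and $\tau>5/2$ under a stronger tail condition that forces $\Delta=O(n^{1/\tau})$. Their general hypothesis implies both $J=o(M)$ and $\Delta=o(M^{3/5})$.

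Under $J=o(M)$ alone, Gao and Ohapkin [6] estimated edge probabilities with relative error $O(J/M)$. For arbitrary $d$, Mehrdad [16] determined $g(d)$ within a factor $\exp O(n\log^2n)$, and noted that exact asymptotics for irregular sequences of intermediate density remain open.

### Results

We also allow a graph $X$ of forbidden edges. Let $g(d,X)$ count the simple graphs with degrees $d$ and no edge in $X$. A pair $ij$ is *allowed* if $i\ne j$ and $ij\notin X$. Let $A_i$ be the set of $j$ with $ij$ allowed. Put
$$K=\max_i\sum_{k:\,ik\in X}d_k,\qquad \varepsilon(d,X)=\frac{J+K}{M}.$$
Vertices of degree zero can be deleted, so assume all $d_i\ge1$ in the statements below.

Let $E_t$ be the elementary symmetric polynomial of degree $t$, and let $\sigma(y)=y/(1+y)$. Each allowed pair gives two *arcs*, $i\to j$ and $j\to i$. For a positive vector $x$ indexed by arcs, the *belief propagation equations* and the *Bethe functional* (see [18]) are
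$$x_{i\to j}=\frac{E_{d_i-1}(x_{k\to i}:k\in A_i\setminus j)}{E_{d_i}(x_{k\to i}:k\in A_i\setminus j)},\tag{1}$$
$$\Phi(x)=\sum_i\log E_{d_i}(x_{k\to i}:k\in A_i)-\sum_{ij\text{ allowed}}\log(1+x_{i\to j}x_{j\to i}).\tag{2}$$

**Theorem 1.** *There is an absolute constant $\varepsilon_0>0$ with the following property. Suppose that $M$ is even and $\varepsilon=\varepsilon(d,X)\le\varepsilon_0$. Then (1) has a solution with $x_{i\to j}=(1+O(\varepsilon))d_i/\sqrt M$, and*
$$g(d,X)=\big(1+O(\varepsilon)\big)\,\sqrt2\,e^{1/4}\,e^{\Phi(x)}.\tag{3}$$
*If $G$ is uniform among the graphs counted, then for every allowed pair*
$$\mathbb P(ij\in G)=\big(1+O(\varepsilon/M)\big)\,\sigma(x_{i\to j}x_{j\to i}).\tag{4}$$
*The implied constants are absolute.*

Since $J\le\Delta^2$, this covers every sequence with $\Delta=o(\sqrt M)$. It also contains the whole range of [7], and it permits hubs of degree $M^{1-o(1)}$.

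It is not necessary to solve (1). Start from $x^{(0)}_{i\to j}=d_i/\sqrt M$, and let $x^{(t+1)}$ be the right side of (1) evaluated at $x^{(t)}$. Let $\hat x^{(k)}=\sqrt{x^{(2k)}x^{(2k+1)}}$, coordinatewise.

**Theorem 2.** *Under the hypotheses of Theorem 1, $|\Phi(\hat x^{(k)})-\Phi(x)|\le M(C\varepsilon)^{2k+2}$ for all $k\ge0$, with $C$ absolute.*

*In particular, fix $\tau>2$ and suppose that $M$ is even and $\#\{i:d_i\ge t\}=O(nt^{1-\tau})$ uniformly in $t\geq 1$. Let $\beta=\big(\frac{\tau-2}{\tau-1}\big)^2$ and fix $k$ with $(2k+1)\beta\ge1$. Then*
$$g(d)=\big(1+O(n^{-\beta})\big)\sqrt2\,e^{1/4}\exp\Phi(\hat x^{(k)}).$$

Independent power-law degrees with exponent above 2, conditioned on an even sum, satisfy the tail hypothesis with high probability for any smaller $\tau$.

The maximum-entropy soft model joins each pair $ij$ independently with probability $\sigma(h_ih_j)$, where the hidden variables $h_i>0$ solve $\sum_{j\ne i}\sigma(h_ih_j)=d_i$. Let $D=(D_i)$ be its degree sequence. The likelihood ratio of the hard model to the soft one is $\mathbf 1\{D=d\}/\mathbb P(D=d)$. Thus $-\log\mathbb P(D=d)$ is their relative entropy, the quantity used to measure the breaking of ensemble equivalence [8].

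**Theorem 3.** *Let $M$ be even and $\varepsilon=J/M\le\varepsilon_0$. Then $h$ exists and is unique, and*
$$\frac{\mathbb P(D=d)}{\prod_i\mathbb P(D_i=d_i)}=\sqrt2\,e^{1/4}\exp\left(-\Big(\frac12+O(\varepsilon)\Big)\frac{\sum_id_i^3}{M^2}+O(\varepsilon)\right).\tag{5}$$
*Every edge probability of the hard model is $(1+O(\Delta/M))\,\sigma(h_ih_j)$.*

For power laws with $\tau>5/2$, the ratio in (5) tends to $\sqrt2\,e^{1/4}$. If $2<\tau<5/2$ and $\Delta$ has its natural order $n^{1/(\tau-1)}$, the ratio is $\exp(-\Theta(n^{(5-2\tau)/(\tau-1)}))$.

**Remarks.**

1. The hypothesis $J=o(M)$ cannot be weakened to $J\le cM$ for any fixed $c>0$ without changing the formula. An example is given at the end of Section 5. The dense results of [1, 10, 12, 14] are not implied by ours.
2. Theorem 1 gives the asymptotic probability that the hard model contains any given graph $F$ with at most $M/4$ edges and degree sequence $f\le d$. That probability is $g(d-f,F)/g(d)$, and $\varepsilon(d-f,F)\le4J/M$.

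### Method and conventions

The number $g(d,X)$ satisfies exact recurrences obtained by forbidding or using an edge. We show that the Bethe approximation satisfies the same recurrences with relative error $O(\varepsilon/M)$. The key point is a cancellation at order $1/M$ (Proposition 7). A contraction argument then shows that the ratio of the two changes by a factor $1+O(\varepsilon/M)$ when one unit of degree is moved. At most $M$ such moves lead to the problem of counting perfect matchings.

The use of a contraction to compare neighbouring degree sequences comes from [12]. Moving to an easily counted sequence appears in [4], and switchings were introduced to this problem in [13].

Implied constants are absolute, $\varepsilon$ is sufficiently small, and $\|\cdot\|$ is the supremum norm or its operator norm. We write $d-a$ and $d+a$ for $d$ with its $a$-th entry lowered or raised by one, and $|d|=\sum_i d_i$. Note that $\varepsilon\ge\Delta/M\ge1/M$.

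## 2. Elementary symmetric polynomials

Let $z$ be a positive vector with more than $t$ coordinates. Put
$$r_t=E_{t-1}(z)/E_t(z),\qquad r_0=0,\qquad\gamma_t=r_t-r_{t-1}.$$
Newton's inequalities give $\gamma_t\ge0$. Choose a $t$-set $S$ of indices with probability proportional to $z^S=\prod_{k\in S}z_k$, and let $\pi^t_k=\mathbb P(k\in S)$.

Let a prime denote deletion of coordinate $k$. From $E_t=E_t'+z_kE'_{t-1}$ we get
$$\pi_k^t=\sigma(z_kr_t'),\qquad r_t=(1-\pi_k^t)r_t'+\pi_k^tr'_{t-1}=r_t'-\pi^t_k\gamma_t'.\tag{6}$$
Differentiating the definition of $r_t$, and also (6), gives
$$-\frac{\partial\log r_t}{\partial\log z_k}=\pi_k^t-\pi_k^{t-1}=\frac{\pi_k^t(1-\pi_k^t)\gamma_t'}{r_t}.\tag{7}$$
These numbers are nonnegative, and their sum over $k$ is 1.

**Lemma 4.** *Let $s=\sum_kz_k$. Suppose that every set of at most $t$ coordinates has sum at most $\delta s$, where $\delta\le1/10$. Then*
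$$t\le sr_t\le(1+2\delta)t,\qquad 1\le s\gamma_t\le1+10\delta.$$

*Proof.* We prove the bounds for $r_u(y)$ and $\gamma_u(y)$ whenever $1\le u\le t$ and $y$ is obtained from $z$ by deleting at most $t-u$ coordinates. The identity $uE_u(y)=\sum_{|S|=u-1}y^S\sum_{k\notin S}y_k$ gives
$$\frac u{r_u}=\sum_ky_k(1-\pi_k^{u-1})\in[(1-\delta)s,\;s].\tag{8}$$
This proves the bounds on $r_u$, and those on $\gamma_1=r_1$.

For $u\ge2$, subtract the identities (8) for $u-1$ and $u$, and use (7). This gives
$$\gamma_u=\frac{r_{u-1}}{u-1}+\frac{r_u}{u-1}\sum_ky_k\,\pi_k^{u-1}(1-\pi_k^{u-1})\,\gamma_{u-1}(y\setminus k).$$
The first term lies in $[1/s,(1+2\delta)/s]$. In the second, $r_u/(u-1)\le4/s$ and $\sum_ky_k\pi_k^{u-1}\le\delta s$, while $\gamma_{u-1}(y\setminus k)\le2/s$ by induction. So the second term lies in $[0,8\delta/s]$. ∎

## 3. The Bethe approximation as a maximum

For each $i$, let $\mu_i$ be a probability law on the $d_i$-subsets $S$ of $A_i$. The family $\mu$ is *consistent* if $\mu_i(j\in S)=\mu_j(i\in S)$ for every allowed pair; call the common value $p_{ij}$. Let $H(\mu_i)$ be the entropy of $\mu_i$, and $H(p)$ that of a Bernoulli variable. Define
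$$B(\mu)=\sum_iH(\mu_i)-\sum_{ij\text{ allowed}}H(p_{ij}),\qquad Z(d,X)=\exp\max_{\mu\text{ consistent}}B(\mu).$$
Adding or deleting vertices of degree zero does not change $Z$.

We need a version of (1) with symmetric weights $\lambda_{ij}>0$:
$$x_{i\to j}=r_{d_i}\big(\lambda_{ik}x_{k\to i}:k\in A_i\setminus j\big).\tag{9}$$
The next lemma rests on a concavity property which, for permanents, is due to Vontobel [17].

**Lemma 5.** *Suppose that $1\le d_i<|A_i|$ for all $i$, and that $x>0$ solves (9). Let $\mu_i^*(S)$ be proportional to $\prod_{k\in S}\lambda_{ik}x_{k\to i}$. Then $\mu^*$ is consistent, with $p^*_{ij}=\sigma(\lambda_{ij}x_{i\to j}x_{j\to i})$, and it maximises $B(\mu)+\sum_{ij}p_{ij}\log\lambda_{ij}$. If $\lambda\equiv1$, then $\log Z(d,X)=\Phi(x)$.*

*Proof.* The formula for $p^*$, and hence consistency, follows from (6). Write $\mathrm{KL}$ for relative entropy. For any consistent $\mu$,
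$$H(\mu_i)=\log E_{d_i}(\lambda_{ik}x_{k\to i}:k\in A_i)-\sum_kp_{ik}\log(\lambda_{ik}x_{k\to i})-\mathrm{KL}(\mu_i\|\mu_i^*),$$
$$H(p_{ij})=\log(1+\lambda_{ij}x_{i\to j}x_{j\to i})-p_{ij}\log(\lambda_{ij}x_{i\to j}x_{j\to i})-\mathrm{KL}(p_{ij}\|p_{ij}^*).$$
Therefore
$$B(\mu)+\sum_{ij} p_{ij}\log\lambda_{ij}=\text{const}-\sum_i\mathrm{KL}(\mu_i\|\mu_i^*)+\sum_{ij}\mathrm{KL}(p_{ij}\|p^*_{ij}),$$
where the constant is $\Phi(x)$ if $\lambda\equiv1$. Each pair has two ends, so it suffices to show that
$$\mathrm{KL}(\mu_i\|\mu_i^*)\ge\tfrac12\sum_{j\in A_i}\mathrm{KL}(p_{ij}\|p_{ij}^*).\tag{10}$$

Fix $i$. For $p\in(0,1)^{A_i}$ with sum $d_i$, let $I(p)$ be the minimum of $\mathrm{KL}(\nu\|\mu_i^*)$ over laws $\nu$ with marginals $p$. By the standard theory of exponential families, the minimiser has the form $\nu(S)\propto z^S$. On vectors with sum zero, the Hessian of $I$ is the inverse of the covariance matrix $\Sigma$ of the indicators $\mathbf 1\{j\in S\}$ under $\nu$.

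The off-diagonal entries of $\Sigma$ are nonpositive. This is Newton's inequality $E_{d_i-2}E_{d_i}\le E_{d_i-1}^2$ for $z$ with two coordinates deleted. The rows of $\Sigma$ sum to zero, so $\Sigma\preceq2\,\mathrm{diag}(p_j(1-p_j))$. For $u$ with sum zero it follows that
$$u^{\mathsf T}I''(p)u=\sup_w\big(2u\cdot w-w^{\mathsf T}\Sigma w\big)\ge\sum_j\frac{u_j^2}{2p_j(1-p_j)}.$$
Thus $I(p)-\frac12\sum_j\mathrm{KL}(p_j\|p^*_{ij})$ is convex. It vanishes together with its gradient at $(p^*_{ij})_j$, so it is nonnegative. This proves (10) when $\mu_i$ has full support, and in general by continuity. ∎

## 4. Changing one edge in the Bethe approximation

In this section all $d_i\ge1$ and $\varepsilon=\varepsilon(d,X)$. Put $\alpha_i=d_i/M$, and call $\sum_{i\in U}\alpha_i$ the *mass* of $U$. Fix $\Delta$ vertices of largest degree and call them *heavy*. The heavy set, each single vertex, and each neighbourhood in $X$ have mass at most $\varepsilon$. A vertex that is not heavy has degree at most $J/\Delta$, so
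$$d_id_k\le\varepsilon M\quad\text{unless $i$ and $k$ are both heavy.}\tag{11}$$

We consider (9) with all weights equal to 1, except possibly for one *marked* allowed pair $ab$ of weight $e^\theta$. The *inputs* of an arc $i\to j$ are the arguments on the right of (9). In the coordinates $\ell=\log x$, write (9) as $\ell=T(\ell)$. By (7), the Jacobian of $T$ is $-W$, where $W$ is a stochastic matrix whose row $i\to j$ is supported on the arcs $k\to i$ with $k\ne j$.

The arcs $a\to j$ and $b\to j$ with $j\notin\{a,b\}$ have an input containing the factor $e^\theta$. Call these arcs *dirty* and all others *clean*. If no pair is marked, every arc is clean. Call $x>0$ *$\delta$-regular* if

* $|\log(x_{i\to j}\sqrt M/d_i)|\le\delta$ on clean arcs, and
* $x_{i\to j}\le2d_i/\sqrt M$ on dirty arcs.

**Lemma 6.** *There is an absolute $\delta_1>0$ such that the following hold, uniformly in $\theta$, if $\varepsilon\le\delta\le\delta_1$ and $x$ is $\delta$-regular.*

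*(a) For the inputs of a clean arc $i\to j$, with at most one of them deleted,*
$$r_{d_i}=(1+O(\delta))\,d_i/\sqrt M,\qquad\gamma_{d_i}=(1+O(\delta))/\sqrt M.$$

*(b) For a clean arc $i\to j$ and $k\in A_i\setminus j$, we have $W_{i\to j,\,k\to i}\le2x_{k\to i}/\sqrt M$. This entry equals $(1+O(\delta))x_{k\to i}/\sqrt M$ unless $i$ and $k$ are both heavy.*

*(c) The clean rows of $W^2$, and all rows of $W^3$, are within $O(\delta)$ in total variation of one fixed probability vector. Moreover $\|(I+W)^{-1}\|=O(1)$.*

*Proof.* (a) The vertices that supply no input have mass $O(\varepsilon)$, and any inputs from $a$ and $b$ are $O(\varepsilon\sqrt M)$. So the inputs sum to $(1+O(\delta))\sqrt M$. Any $d_i$ of them sum to at most $2J/\sqrt M\le2\varepsilon\sqrt M$. Apply Lemma 4.

(b) By (6), (7) and (a), the entry is
$$(1+O(\delta))\frac{x_{k\to i}}{\sqrt M}\Big(1+\frac{x_{k\to i}d_i}{\sqrt M}\Big)^{-2}.$$
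Now use (11).

(c) View $W$ as a Markov chain on arcs. From a clean arc $i\to j$, it moves to $k\to i$ with probability $(1+O(\delta))\alpha_k$, for each $k\in A_i\setminus j$ that is neither heavy nor in $\{a,b\}$. These $k$ have mass $1-O(\varepsilon)$, and the arcs $k\to i$ are clean. After two steps the law is therefore within $O(\delta)$ of the law $\varpi(l\to k)\propto\alpha_l\alpha_k$. From a dirty arc, the chain always moves to a clean one.

Hence $W^3=\Pi+O(\delta)$ in norm, where every row of $\Pi$ is $\varpi$. Finally, $(I+W)^{-1}=(I-W+W^2)(I+W^3)^{-1}$ and $(I+\Pi)^{-1}=I-\Pi/2$. ∎

The proof of (c) uses only stochasticity, the supports of the rows, and the entry estimates. So, with no marked pair, (c) also holds for averages of the matrices $W$ over $\delta$-regular points. The statement about $W^2$ holds for a product of two such averages.

We use the following continuation principle. Suppose that $Q$ is smooth on the ball of radius $\delta_1$ about $\xi_0$, that $\|(Q')^{-1}\|\le C$ there, and that $C\|Q(\xi_0)\|<\delta_1$. Then $Q$ has a zero within $C\|Q(\xi_0)\|$ of $\xi_0$. Indeed, solve $\dot\xi=-Q'(\xi)^{-1}Q(\xi_0)$ for unit time, starting at $\xi_0$.

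**Proposition 7.** *The equations (1) have an $O(\varepsilon)$-regular solution $x$. For an allowed pair $ab$, put*
$$y_{ab}=x_{a\to b}x_{b\to a}=(1+O(\varepsilon))\frac{d_ad_b}M,\qquad p_{ab}=\sigma(y_{ab}),\qquad\eta=\frac\varepsilon M.$$
*Then*
$$\frac{Z(d,X+ab)}{Z(d,X)}=(1-p_{ab})\,e^{O(p_{ab}\eta)},\qquad\frac{Z(d-a-b,X+ab)}{Z(d,X)}=p_{ab}\,e^{O(\eta)}.\tag{12}$$

*Proof.* At $x_{i\to j}=d_i/\sqrt M$, Lemma 6(a) gives $\ell-T(\ell)=O(\varepsilon)$. Lemma 6(c) and the continuation principle give the solution.

Now mark $ab$ and follow this solution as $\theta$ moves away from 0. The implicit function theorem applies while the solution is $\delta$-regular with $\varepsilon\le\delta\le\delta_1$. Put
$$y(\theta)=x_{a\to b}x_{b\to a},\qquad p(\theta)=\sigma(e^\theta y(\theta)),\qquad v=p(\theta)(1-p(\theta)).$$
Let $\varphi_0$ be the indicator of $\{a\to b,\,b\to a\}$, and let $\varphi_m=W^m\varphi_0$. Differentiating (9) in $\theta$ gives $\dot\ell=-W(\dot\ell+\varphi_0)$, so
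$$\dot\ell=-(I+W)^{-1}\varphi_1.$$

**Step 1: the vectors $\varphi_m$.** The vector $\varphi_1$ is supported on the dirty arcs. For a dirty arc $a\to j$, apply (6) and (7) to the input coming from $b$. The remaining inputs are those of the clean arc $a\to b$ with $j$ deleted, so Lemma 6(a) estimates $r'$ and $\gamma'$. In particular $r'=(1+O(\delta))x_{a\to b}$, and so $\pi=\sigma(e^\theta x_{b\to a}r')$ satisfies $\pi(1-\pi)=(1+O(\delta))v$. Thus
$$(1-\pi)r'\le x_{a\to j}\le r',\qquad x_{a\to j}\,\varphi_1(a\to j)=(1+O(\delta))\frac v{\sqrt M}.\tag{13}$$
The same holds for $b\to j$.

Every arc into $a$ or $b$ is clean, so $\varphi_2$ vanishes on arcs out of $a$ or $b$. For $k\notin\{a,b\}$,
$$\varphi_2(k\to i)=\sum_{c\in\{a,b\}\cap A_k,\ c\ne i}W_{k\to i,\,c\to k}\;\varphi_1(c\to k).$$
By Lemma 6(b) and (13), each term is $O(v/M)$, and it equals $(1+O(\delta))v/M$ if $k$ is not heavy. Since $W$ is stochastic, $\|\varphi_m\|=O(v/M)$ for all $m\ge2$.

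Consider the non-heavy vertices $k\in A_a\cap A_b$. For these, $\varphi_2(k\to i)$ equals $(1+O(\delta))v/M$ if $i\in\{a,b\}$, and $(2+O(\delta))v/M$ otherwise. The other vertices have mass $O(\varepsilon)$, so by Lemma 6(b) they receive weight $O(\varepsilon)$ in each clean row of $W$. Applying $W$ three times, we obtain the following values, each with error $O(\delta v/M)$:

* $\varphi_3=v/M$ on $a\to b$ and $b\to a$, and $\varphi_3=2v/M$ on every arc $i\to j$ with $i\notin\{a,b\}$;
* $\varphi_4=2v/M$ on every clean arc;
* $\varphi_5=2v/M$ on every arc.

The last line uses the fact that dirty rows are supported on clean arcs.

**Step 2: the solution exists for all $\theta$.** On clean arcs,
$$\dot\ell=-\varphi_1+(I+W)^{-1}\varphi_2=O(v/M).$$
As $y(\theta)=(1+O(\delta_1))d_ad_b/M$, we have $\int v\,d\theta=O(1)$ over any interval on which the solution is $\delta_1$-regular. So each clean coordinate of $\ell$ moves by $O(1/M)=O(\varepsilon)$ in total. By (13), the dirty coordinates of $x$ stay strictly below their permitted upper bounds, and are bounded away from zero on bounded intervals of $\theta$. Hence the solution extends to all real $\theta$ and stays $O(\varepsilon)$-regular. We may now take $\delta=O(\varepsilon)$.

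**Step 3: cancellation.** We have
$$\dot\ell=-\varphi_1+\varphi_2-\varphi_3+\varphi_4-(I+W)^{-1}\varphi_5.$$
The operator $(I+W)^{-1}$ is bounded and halves constant vectors. On the arc $a\to b$, and likewise on $b\to a$, Step 1 therefore gives
$$\dot\ell=\big(0+0-1+2-1+O(\varepsilon)\big)\frac vM=O(\eta v).$$
Integrating,
$$y(\theta)=y_{ab}\,e^{O(\eta)}\quad\text{for all real }\theta.\tag{14}$$

**Step 4: integration.** Let $F(\theta)=\max_\mu\big(B(\mu)+\theta p_{ab}(\mu)\big)$. This function is convex, and by Lemma 5 the continuous function $p(\theta)$ is a subgradient. So $F'=p$.

Consistent families with $p_{ab}(\mu)=0$ are exactly those for $(d,X+ab)$. Those with $p_{ab}(\mu)=1$ correspond to the families for $(d-a-b,X+ab)$. Both correspondences preserve $B$. Since $p(\theta)$ tends to 0 and 1 at the two ends, compactness gives
$$\lim_{\theta\to-\infty}F(\theta)=\log Z(d,X+ab),\qquad\lim_{\theta\to\infty}(F(\theta)-\theta)=\log Z(d-a-b,X+ab).$$
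By (14) and the monotonicity of $\sigma$,
$$\int_{-\infty}^0p\,d\theta=\log\big(1+y_{ab}e^{O(\eta)}\big)=-\log(1-p_{ab})+O(p_{ab}\eta),$$
$$\int_0^\infty(1-p)\,d\theta=\log\big(1+y_{ab}^{-1}e^{O(\eta)}\big)=-\log p_{ab}+O(\eta).$$
These give (12). ∎

## 5. Proof of Theorem 1

All instances in this section have even degree sum, and zero degrees are permitted. Put $R=g/Z$ and $\psi=\log R$. Lowering a bounded number of degrees by one, or forbidding one more edge, increases $\varepsilon(d,X)$ by at most a constant factor.

### A crude bound

**Lemma 8.** *If $\varepsilon=\varepsilon(d,X)$ is small, then $g(d,X)>0$. For distinct $a,b$ of positive degree, $\psi(d,X)-\psi(d-a-b,X)=O(1)$.*

*Proof.* Let $G$ avoid $X$ and have degrees at most $d$. Let $a,b$ be vertices, possibly equal. Let $U$ consist of $a$, $b$ and their neighbours in $G\cup X$. Its mass is at most $4\varepsilon$, so at most $8\varepsilon M$ oriented edges of $G$ meet $U$. Any other oriented edge $kl$ can be *switched*, that is, replaced by $ak$ and $bl$. This adds one to the degree of $a$ and one to that of $b$.

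Choose such a $G$ with the most edges, and suppose that some vertex is deficient. By parity there are $a,b$ for which the switching keeps all degrees at most $d$. Every deficient vertex lies in $U$, since otherwise it could be joined to $a$. So $G$ has at least $M-4\varepsilon M>8\varepsilon M$ oriented edges, and a switching contradicts maximality. Hence $g(d,X)>0$.

Put $N(d)=g(d,X)\prod_id_i!$. Each graph with degrees $d-a-b$ admits at least $M/2$ switchings. Each graph with degrees $d$ arises in at most $d_ad_b$ ways, or $d_a(d_a-1)$ ways if $a=b$. So whenever $d-a-b\ge0$,
$$N(d)\ge\tfrac12M\,N(d-a-b).\tag{15}$$

Counting edges at $a$ gives $N(d)\le\sum_{j\ne a}d_jN(d-a-j)$. Thus $N(d-a-j)\ge N(d)/M$ for some $j\ne a$. If $j\ne b$, the same argument at $b$ gives a $k$ with $N(d-a-j-b-k)\ge N(d)/M^2$. Then (15), applied to $d-a-b$, gives $N(d-a-b)\ge N(d)/(4M)$. This also holds if $j=b$. Hence
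$$g(d-a-b,X)/g(d,X)=\Theta(d_ad_b/M).$$

It remains to prove the same for $Z$. If $ab\in X$, apply both parts of (12) to $(d,X-ab)$. If $ab\notin X$, apply (12) to $(d,X)$ and to $(d-a-b,X)$. This gives
$$\frac{Z(d-a-b,X)}{Z(d,X)}=y_{ab}\,\frac{1+y'}{1+y_{ab}}\,e^{O(\varepsilon/M)},\qquad y'=(1+O(\varepsilon))\frac{(d_a-1)(d_b-1)}M.$$
Since $y'=(1+O(\varepsilon))y_{ab}+O(\varepsilon)$, the fraction $(1+y')/(1+y_{ab})$ is $1+O(\varepsilon)$. ∎

For an allowed pair $ab$ with $d_a,d_b\ge1$,
$$g(d,X)=g(d,X+ab)+g(d-a-b,X+ab).$$
Let $\chi=\psi(d-a-b,X+ab)-\psi(d,X+ab)$, which is $O(1)$ by Lemma 8. With $\eta=\varepsilon/M$, (12) gives
$$\frac{R(d,X)}{R(d,X+ab)}=(1-p_{ab})e^{O(p_{ab}\eta)}+p_{ab}\,e^{\chi+O(\eta)}.$$
Consequently
$$\psi(d,X)-\psi(d,X+ab)=O\big(p_{ab}(\eta+|\chi|)\big).\tag{16}$$
If $d_ad_b=0$, the left side of (16) is zero.

### The contraction

**Lemma 9.** *If $\varepsilon=\varepsilon(d,X)$ is small, then for distinct $a,b$ of positive degree,*
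$$\psi(d,X)-\psi(d-a-b,X)=O(\varepsilon/M).$$

*Proof.* Let $\eta=\varepsilon/M$. Heaviness and mass will refer to $d$. For $M/2\le m\le M$, let $\mathcal C_m$ consist of the pairs $(f,Y)$ such that

* $0\le f\le d$, and $|f|$ is even and at least $m$;
* $Y\supseteq X$, and each vertex $i$ meets at most $d_i-f_i$ edges of $Y\setminus X$.

Each vertex has at most $\Delta$ new forbidden neighbours, so $\varepsilon(f,Y)\le(2J+K)/(M/2)\le4\varepsilon$.

Let $\Gamma(m)$ be the maximum of $|\psi(f,Y)-\psi(f-a-b,Y)|$ over $(f,Y)\in\mathcal C_m$ and distinct $a,b$ with $f_a,f_b\ge1$. It is nonincreasing in $m$, and it is $O(1)$ by Lemma 8. We claim that
$$\Gamma(m+4)\le C\big(\eta+\varepsilon\Gamma(m)\big).\tag{17}$$
Once $C\varepsilon\le1/2$, iteration gives $\Gamma(M)=O(\eta+2^{-M/8})$. This is $O(\eta)$, because $\eta\ge M^{-2}$. So (17) proves the lemma.

Write $\Gamma=\Gamma(m)$. Call $f$ and $f-a+b$ *adjacent*, for $a\ne b$. Choose $c\notin\{a,b\}$ with $f_c\ge1$. Both sequences reduce to $f-a-c$ by lowering two distinct entries. Hence, for fixed $Y$, the values of $\psi$ at adjacent members of $\mathcal C_m$ differ by at most $2\Gamma$.

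Now let $(f,Y)\in\mathcal C_{m+2}$ with $f_a\ge1$, and put $q=f-a$. Define
$$\bar R(q,Y)=\sum_{j:\,q_j\ge1}\frac{q_j}{|q|}R(q-j,Y).$$
By the preceding paragraph, $R(q-j,Y)=(1+O(\Gamma))\bar R(q,Y)$ for every $j$ in this sum.

Counting edges at $a$ gives $f_a\,g(f,Y)=\sum_jg(q-j,Y+aj)$. The sum is over $j\neq a$ with $aj\notin Y$ and $f_j\ge1$. By (12) for $(f,Y)$,
$$R(f,Y)=e^{O(\eta)}\sum_j\omega_jR(q-j,Y+aj),\qquad\omega_j=p_{aj}/f_a.$$
Set $\omega_j=0$ for all other $j$. The $\omega_j$ sum to 1 by Lemma 5. By Proposition 7 and (11), $\omega_j=(1+O(\varepsilon))q_j/|q|$ unless $j$ is heavy, $j=a$, or $aj\in Y$. These exceptions have mass $O(\varepsilon)$. Therefore
$$\sum_j\Big|\omega_j-\frac{q_j}{|q|}\Big|=O(\varepsilon),\qquad\sum_{j\text{ heavy}}\omega_j=O(\varepsilon).$$

Each $(q-j,Y+aj)$ belongs to $\mathcal C_m$. So (16) shows that $R(q-j,Y+aj)/R(q-j,Y)$ is $1+O(\eta+\Gamma)$. By (11), it is $1+O(\eta+\varepsilon\Gamma)$ when $j$ is not heavy. Also,
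$$\sum_j\omega_jR(q-j,Y)-\bar R=\sum_j\Big(\omega_j-\frac{q_j}{|q|}\Big)\big(R(q-j,Y)-\bar R\big)=O(\varepsilon\Gamma)\,\bar R,$$
where $\bar R=\bar R(q,Y)$. Combining these estimates,
$$\psi(f,Y)=\log\bar R(f-a,Y)+O(\eta+\varepsilon\Gamma).\tag{18}$$

The main term in (18) depends only on $f-a$ and $Y$. So the values of $\psi$ at adjacent members of $\mathcal C_{m+2}$ differ by only $O(\eta+\varepsilon\Gamma)$.

Finally, let $(f,Y)\in\mathcal C_{m+4}$. Each instance $(f-a-j,Y)$ occurring in $\bar R(f-a,Y)$ lies in $\mathcal C_{m+2}$, and is equal or adjacent to $(f-a-b,Y)$. Thus
$$\log\bar R(f-a,Y)=\psi(f-a-b,Y)+O(\eta+\varepsilon\Gamma).$$
Together with (18), this proves (17). ∎

### Reduction to perfect matchings

Let $x$ be the solution from Proposition 7. Then $Z(d,X)=e^{\Phi(x)}$ by Lemma 5. By Lemma 9, the quantity $\chi$ in (16) is $O(\eta)$. Hence
$$\mathbb P(ab\in G)=\frac{Z(d-a-b,X+ab)}{Z(d,X)}\cdot\frac{R(d-a-b,X+ab)}{R(d,X)}=p_{ab}\,e^{O(\eta)},$$
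which is (4).

For (3), first delete the edges of $X$ one at a time. This does not increase $\varepsilon(d,X)$. By (16), the total change in $\psi$ is
$$O\Big(\eta\sum_{ab\in X}\frac{d_ad_b}M\Big)=O(\eta K)=O(\varepsilon^2).$$

Now $X$ is empty. While some $d_a\ge2$, add a new vertex $b$ of degree zero and pass to the adjacent sequence $d-a+b$. The sum $M$ is unchanged. The quantity $J$ never exceeds its initial value, because the original vertices number more than $\Delta$ and keep positive degrees, while new vertices have degree 1. By two applications of Lemma 9, each move changes $\psi$ by $O(\varepsilon/M)$. After at most $M$ moves we reach the sequence $\mathbf 1$ consisting of $M$ ones. So
$$\psi(d,X)=\psi(\mathbf 1,\emptyset)+O(\varepsilon).$$

By Stirling's formula, $g(\mathbf 1)=(M-1)!!=\sqrt2\,(M/e)^{M/2}(1+O(1/M))$. For this sequence (1) is solved by $x\equiv(M-2)^{-1/2}$, so
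$$\log Z(\mathbf 1,\emptyset)=M\log\frac{M-1}{\sqrt{M-2}}-\binom M2\log\frac{M-1}{M-2}=\frac M2\log\frac Me-\frac14+O(1/M).$$
Thus $R(\mathbf 1,\emptyset)=\sqrt2\,e^{1/4}(1+O(1/M))$, and Theorem 1 follows. ∎

**Sharpness.** Take one vertex of degree $\Delta=cn$ and $n$ vertices of degree 1, where $0<c<1$ is fixed and $n-\Delta$ is even. Then $J/M\to2c/(1+c)$ and $g(d)=\binom n\Delta(n-\Delta-1)!!$. The equations (1) have a positive solution symmetric in the leaves, and Lemma 5 gives
$$\log Z=\log\binom n\Delta+(n-\Delta)\log(n-1)-\binom n2H\Big(\frac{1-c}{n-1}\Big).$$
It follows that $g/Z\to\sqrt2\,e^{(1-c^2)/4}$, which differs from $\sqrt2\,e^{1/4}$ for every such $c$.

## 6. Proofs of Theorems 2 and 3

No pair is marked in this section. Regard $\Phi$ as a function of $\ell=\log x$. Put $\rho(\ell)=T(\ell)-\ell$ and $u_{ij}=d_id_j/M=M\alpha_i\alpha_j$. At an $O(\varepsilon)$-regular point, (6), Lemma 6(a) and the mean value theorem give
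$$\frac{\partial\Phi}{\partial\ell_{j\to i}}=\sigma\big(x_{j\to i}e^{T(\ell)_{i\to j}}\big)-\sigma(x_{j\to i}x_{i\to j})=v_{ij}\,\rho(\ell)_{i\to j},\qquad v_{ij}=\frac{(1+O(\varepsilon))\,u_{ij}}{(1+u_{ij})^2}.\tag{19}$$
Let $\ell^*$ be the logarithm of the solution in Theorem 1.

### Proof of Theorem 2

Let $\xi_t=\log x^{(t)}-\ell^*$. Then $\xi_{t+1}=-W_t\xi_t$, where $W_t$ is the average of $W$ on the segment from $\ell^*$ to $\log x^{(t)}$. Each $W_t$ is stochastic, so $\|\xi_t\|\le\|\xi_0\|=O(\varepsilon)$. Thus all these segments are $O(\varepsilon)$-regular.

By Lemma 6(c), $W_{t+1}W_t$ multiplies the oscillation (maximum minus minimum) of a vector by $O(\varepsilon)$. So $\xi_{2k}$ is within $\omega=(C\varepsilon)^{k+1}$ of a constant $c$, and $\xi_{2k+1}$ is within $\omega$ of $-c$. Hence $\|\log\hat x^{(k)}-\ell^*\|\le\omega$. On the segment between these two points, $\|\rho\|\le2\omega$ and $\sum v_{ij}=O(M)$. Integrating (19) gives the first assertion, after enlarging $C$.

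For the power law, put $s=1/(\tau-1)<1$. The $i$-th largest degree is $O((n/i)^s)$. So $M=\Theta(n)$, $\Delta=O(n^s)$ and
$$J=O(n^s\Delta^{1-s})=O\big(n^{1-(1-s)^2}\big)=O(n^{1-\beta}).$$
Thus $\varepsilon=O(n^{-\beta})$, and $M\varepsilon^{2k+2}=O(n^{-\beta})$ when $(2k+1)\beta\ge1$. ∎

### Proof of Theorem 3

**The hidden variables.** Let $Q_i(\xi)=\log\big(\sum_{j\ne i}\sigma(e^{\xi_i+\xi_j})/d_i\big)$. By (11), $Q=O(\varepsilon)$ at $\xi_i=\log(d_i/\sqrt M)$. Within distance $\delta\ge\varepsilon$ of this point, for small $\delta$, we have $Q'=I+\Pi+O(\delta)$ in norm, where now $\Pi_{ij}=\alpha_j$. The continuation principle gives a solution $h_i=(1+O(\varepsilon))d_i/\sqrt M$. It is unique, because $\log h$ is a critical point of the strictly convex function $\sum_{i<j}\log(1+e^{\xi_i+\xi_j})-\sum_id_i\xi_i$.

We have the exact formulae
$$\mathbb P(D=d)=\frac{g(d)\prod_ih_i^{d_i}}{\prod_{i<j}(1+h_ih_j)},\qquad\mathbb P(D_i=d_i)=\frac{h_i^{d_i}E_{d_i}(h_k:k\ne i)}{\prod_{j\ne i}(1+h_ih_j)}.$$
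So the left side of (5) equals $g(d)e^{-\Phi(\ell^0)}$, where $\ell^0_{i\to j}=\log h_i$. By Theorem 1, it remains to estimate $\Phi(\ell^*)-\Phi(\ell^0)$. Put
$$\zeta=\ell^*-\ell^0,\qquad\ell^t=\ell^0+t\zeta,\qquad\kappa=\sum_i\alpha_i^2.$$

**The residual at $\ell^0$.** Let $b_i=r_{d_i}(h_k:k\ne i)$ and $c_{ij}=T(\ell^0)_{i\to j}-\log b_i$. By (6) and Lemma 6(a),
$$e^{-c_{ij}}=1-(1+O(\varepsilon))\,\sigma(u_{ij})/d_i.$$
Since $\sigma(u_{ij})/d_i=\alpha_j/(1+u_{ij})\le\varepsilon$, this gives $c_{ij}=(1+O(\varepsilon))\alpha_j/(1+u_{ij})$.

Now $\rho(\ell^0)_{i\to j}=c_{ij}+\log(b_i/h_i)$. Summing (19) over $j$ at $\ell^0$ gives $\sum_jv_{ij}\rho(\ell^0)_{i\to j}=d_i-d_i=0$. Also $\sum_jv_{ij}=(1+O(\varepsilon))d_i$ and $\sum_jv_{ij}c_{ij}=O(d_i\kappa)$. So $\log(b_i/h_i)=O(\kappa)$, and
$$\rho(\ell^0)_{i\to j}=c_{ij}+O(\kappa).\tag{20}$$

**The displacement $\zeta$.** Let $\bar W$ be any average of $W$ over $O(\varepsilon)$-regular points. Its entries satisfy $\bar W_{i\to j,\,k\to i}=O(\alpha_k)$. Moreover $c_{ki}=O(\alpha_i)$ always, and $c_{ki}=(1+O(\varepsilon))\alpha_i$ if $k$ is not heavy. Hence every vector with $f_{i\to j}=c_{ij}+O(\alpha_i+\kappa)$ satisfies
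$$(\bar Wf)_{i\to j}=(1+O(\varepsilon))\alpha_i+O(\kappa),\qquad\|\bar W^2f\|=O(\kappa).\tag{21}$$

As $\rho(\ell^*)=0$, we have $\rho(\ell^t)=(1-t)(I+\bar W_t)\zeta$, where $\bar W_t$ is the average of $W$ between $\ell^t$ and $\ell^*$. Taking $t=0$,
$$\zeta=\big(I-\bar W_0+(I+\bar W_0)^{-1}\bar W_0^2\big)\rho(\ell^0).$$
By (20) and (21),
$$\zeta_{i\to j}=c_{ij}-(1+O(\varepsilon))\alpha_i+O(\kappa).\tag{22}$$
In particular $\|\zeta\|=O(\Delta/M)$. With (4), this proves the assertion about edge probabilities.

**The change in $\Phi$.** By (22), the estimate (21) applies to $\zeta$. Therefore
$$\rho(\ell^t)_{i\to j}=(1-t)\big(c_{ij}+O(\varepsilon\alpha_i+\kappa)\big).$$
Using (19), and (22) for the arc $j\to i$, we get
$$\Phi(\ell^*)-\Phi(\ell^0)=\int_0^1(1-t)\sum_{i\ne j}v_{ij}\big(c_{ij}+O(\varepsilon\alpha_i+\kappa)\big)\big(-(1+O(\varepsilon))\alpha_j+O(\alpha_i+\kappa)\big)\,dt,$$
where the sum is over ordered pairs. By (11), the main term of the sum is
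$$-(1+O(\varepsilon))M\sum_j\alpha_j^3\sum_{i\ne j}\frac{\alpha_i}{(1+u_{ij})^3}=-(1+O(\varepsilon))M\sum_j\alpha_j^3.$$
Since $v_{ij}=O(M\alpha_i\alpha_j)$, the other terms total $O\big(\varepsilon M\sum_i\alpha_i^3+M\kappa^2\big)$.

By Cauchy–Schwarz, the heavy vertices contribute at most $(\varepsilon\sum_i\alpha_i^3)^{1/2}$ to $\kappa$. Every other vertex has $d_i^2\le d_i\Delta\le\varepsilon M$, so these vertices contribute at most $(\varepsilon/M)^{1/2}$. Hence $M\kappa^2\le2\varepsilon M\sum_i\alpha_i^3+2\varepsilon$. As $M\sum_i\alpha_i^3=\sum_id_i^3/M^2$, we conclude that
$$\Phi(\ell^*)-\Phi(\ell^0)=-\Big(\frac12+O(\varepsilon)\Big)\frac{\sum_id_i^3}{M^2}+O(\varepsilon).$$
Together with (3), this proves (5). ∎
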